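\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\avint}{\rlap{$-$}\!\int_{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The threshold for diffusion-driven blow-up]{On the threshold for diffusion-driven blow-up in a non-local equation arising from the Gierer-Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B44, 35K58; Secondary: 35B33, 35B53}
\keywords{Shadow system, Turing instability, Liouville theorem, boundary bubbling}

\begin{abstract}
We study the non-local equation obtained from the Gierer-Meinhardt shadow system when the inhibitor responds instantaneously. Under the Turing condition, blow-up is known to occur if the net self-activation index $(p-1)/r$ exceeds $2/N$. We show that all solutions are global if $(p-1)/r\le 2/N$, except possibly when equality holds and $p<r\le p+1$. This gives a necessary and sufficient condition for blow-up in dimensions one and two, and in every dimension if $r\le p$ or $r>p+1$. The exception cannot be removed: if $(p-1)/r=2/N$, $r=p+1$ and $N\ge5$, an open set of data blows up in finite time on every domain having a boundary point of negative mean curvature. This blow-up is of type II. The threshold case with $p<r<p+1$ is left open.
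\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{T} observed in 1952 that unequal diffusion rates can destabilise an equilibrium which is stable for the reaction alone. Twenty years later Gierer and Meinhardt \cite{GM} built on this idea their model for an activator $u$ and an inhibitor $v$,
\[
u_t=\epsilon^2\Delta u-u+\frac{u^p}{v^q},\qquad \tau v_t=D\Delta v-v+\frac{u^r}{v^s}.
\]
It is posed with Neumann conditions in a smooth bounded domain $\Om\subset\R^N$, with $p>1$, $q,r>0$ and $s>-1$. Its behaviour is governed by the net self-activation index $(p-1)/r$ and the net cross-inhibition index $\gamma=q/(s+1)$. Throughout we assume the {\it Turing condition}
\begin{equation}\label{turing}
\frac{p-1}{r}<\gamma .
\end{equation}

Solutions of the full system are global if $(p-1)/r<1$, see \cite{J}. The limit $D\to\infty$ gives the {\it shadow system} \cite{K}, in which $v$ depends on $t$ only. For $\tau>0$, the work of Li and Ni \cite{LN} and Li and Yip \cite{LY} locates its blow-up threshold at $(p-1)/r=2/(N+2)$. For $\tau=0$ and $\epsilon=1$ the inhibitor can be eliminated, and one obtains
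\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-u+\dfrac{u^p}{\big(\avint u^r\,dx\big)^{\gamma}}&\text{in }\Om\times(0,T),\\
\partial_\nu u=0&\text{on }\partial\Om\times(0,T),\\
u(\cdot,0)=u_0>0&\text{in }\overline\Om .
\end{cases}
\end{equation}
By \eqref{turing}, spatially homogeneous solutions converge to $1$. Any blow-up is therefore diffusion-driven.

Global existence and blow-up for \eqref{P} were considered in \cite{LY} and by Kavallaris and Suzuki \cite{KS}. The latter proved \cite[Theorems 3.7 and 8.1]{KS} that diffusion-driven blow-up occurs in a ball if $N\ge3$, $1\le r\le p$, $p>N/(N-2)$ and
\begin{equation}\label{super}
\frac{p-1}{r}>\frac2N .
\end{equation}
Duong, Kavallaris and Zaag \cite[Theorem 2.1]{DKZ} removed the side conditions: under \eqref{turing} and \eqref{super}, every smooth bounded domain carries a solution which blows up in finite time. On the threshold $(p-1)/r=2/N$, Duong, Ghoul, Kavallaris and Zaag \cite{DGKZ} constructed blow-up solutions for $p\ge3$ and small $\gamma$, in a regime where \eqref{turing} fails. We know of no earlier work deciding the threshold case under \eqref{turing}.

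The natural question is whether \eqref{super} is necessary for diffusion-driven blow-up. We prove that it is, apart from one bounded interval of exponents on the threshold, which is empty for $N\le2$. At the upper end of that interval we show that it is not, by exhibiting a blow-up caused by the curvature of $\partial\Om$.

Section \ref{s2} collects notation and basic estimates, and section \ref{s3} states the results. Section \ref{s4} reduces global existence to a Liouville theorem, proved in section \ref{s5}. Blow-up on the threshold is established in section \ref{s6}, and its rate is discussed in section \ref{s7}. Section \ref{s8} lists what remains open.

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_q$ for the usual, non-averaged, $L^q$ norm, and $C,c$ for positive constants. Set
\[
a=\frac2{p-1},\qquad \zeta(t)=\avint u^r\,dx,\qquad K(t)=\zeta(t)^{-\gamma}.
\]
The datum $u_0\in C(\overline\Om)$ is positive, and $T$ is the maximal existence time. Since $u\ge e^{-t}\min u_0$, if $T<\infty$ then $\zeta\ge c$, $K\le C$, and $u$ is unbounded. Moreover,
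\begin{equation}\label{zeta}
\frac1r\zeta'+\zeta=(1-r)\avint u^{r-2}|\nabla u|^2+K\avint u^{r+p-1}.
\end{equation}

Rescaling leads to the equation
\begin{equation}\label{L}
U_t=\Delta U+K(t)U^p,\qquad U\ge0,\qquad 0<K_1\le K(t)\le K_2 .
\end{equation}
Here $K_1,K_2$ are fixed, while $K$ is any measurable function and may differ from one solution to another. Solutions on $\R^N\times I$ are continuous and bounded on compact subintervals of $I$. By interior estimates, a bounded sequence of solutions subconverges locally uniformly to a solution, the coefficients converging weakly-$*$. Positive solutions are smooth in $x$. The {\it scale} of a nonzero solution is $\la(t)=\|U(t)\|_\infty^{-1/a}$. Comparison with the ODE gives
\begin{equation}\label{ode}
\la(t')^2\ge\la(t)^2-(p-1)K_2(t'-t)\qquad(t'\ge t).
\end{equation}

For the rest of this section let $r=N(p-1)/2>1$, so that $U\mapsto\mu^aU(\mu x,\mu^2t)$ preserves the $L^r$ norm. For $v=U^{r/2}$ and a Lipschitz function $0\le\eta\le1$, integration by parts gives
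\begin{equation}\label{en}
\frac d{dt}\int\eta^2v^2+c\|\nabla(\eta v)\|_2^2\le\int(C|\nabla\eta|^2+2\eta\eta_t)v^2+rK_2\int\eta^2v^{2+\frac4N}.
\end{equation}
We also have
\begin{equation}\label{gn}
\int\eta^2v^{2+\frac4N}\le C\|v\|_{L^2(\operatorname{supp}\eta)}^{4/N}\int\big(|\nabla(\eta v)|^2+|\nabla\eta|^2v^2\big).
\end{equation}
For $N\ge3$ this follows from the H\"older and Sobolev inequalities. For $N\le2$ it follows from the $W^{1,1}$ Sobolev inequality applied to $\eta v^2$.

\begin{lemma}\label{eps}
For every sufficiently small $\ep_0>0$, solutions of \eqref{L} satisfy the following.
\begin{enumerate}
\item[(i)] If $U$ is a solution in $B(x_0,\rho)\times(t_0-\rho^2,t_0]$ with $\sup_t\|U(t)\|_{L^r(B(x_0,\rho))}\le\ep_0$, then $U(x_0,t_0)\le\rho^{-a}$.
\item[(ii)] If $\eta=\eta(x)$ and $\|U(t)\|_{L^r(\operatorname{supp}\eta)}\le2\ep_0$, then $\frac d{dt}\int\eta^2U^r\le C\int|\nabla\eta|^2U^r$.
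\item[(iii)] If $\int\eta^2U^r\le\ep_0^r$, the contribution of $\{\eta=1\}$ to the last term of \eqref{en} is absorbed by the left-hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from \eqref{gn}, and (iii) from \eqref{gn} with $(\eta,v)$ replaced by $(1,\eta v)$. For (i), let $\rho=1$, $(x_0,t_0)=(0,0)$, and suppose $U(0,0)>1$. Maximise $\delta^aU$, where $\delta=(\frac12-\max\{|x|,\sqrt{-t}\})_+$. At a maximum point write $U=\mu^{-a}$. There $\delta\ge\mu/2$, so $U\le2^a\mu^{-a}$ on the backward cylinder of radius $\mu/4$ about that point. The interior gradient estimate then bounds the $L^r$ norm on the top of this cylinder from below by a fixed constant.
\end{proof}

\section{Main Results}\label{s3}

\begin{theorem}\label{thG}
Let $N\ge1$ and let \eqref{turing} hold. Assume that either
\[
\frac{p-1}r<\frac2N,\qquad\text{or}\qquad\frac{p-1}r=\frac2N\quad\text{and}\quad r\notin(p,p+1].
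\]
Then every solution of \eqref{P} is global in time.
\end{theorem}

The case of strict inequality is elementary, and we claim no novelty for it; compare \cite{LY} and \cite[Theorem 3.4]{KS}. The substance lies in the threshold case. There $p<r\le p+1$ means $N\ge3$ and $\frac N{N-2}<p\le\frac{N+2}{N-2}$. Together with \cite{DKZ} we obtain an exact criterion, which covers in particular the range $r\le p$ of \cite[Theorem 3.7]{KS}.

\begin{corollary}
Let \eqref{turing} hold, and let $N\le2$, or $r\le p$, or $r>p+1$. Then \eqref{P} has a solution blowing up in finite time if and only if $(p-1)/r>2/N$.
\end{corollary}

Theorem \ref{thG} rests on the following Liouville theorem.

\begin{theorem}\label{thL}
Let $r=N(p-1)/2>1$ and $r\notin(p,p+1]$. If $U$ is a bounded solution of \eqref{L} on $\R^N\times(-\infty,0]$ with $\sup_t\|U(t)\|_r<\infty$, then $U\equiv0$.
\end{theorem}

\begin{rem}
For constant $K$, blow-up with bounded critical norm was excluded by Mizoguchi and Souplet \cite{MS} for type I solutions, and by Miura and Takahashi \cite{MT} for $p>\frac{N+2}{N-2}$. The latter proof uses the Giga-Kohn weighted energy. This tool is not available here, because $K$ may oscillate on the time scale of the singularity. For $r>p+1$ we replace it by the identity \eqref{id}, in which $K$ does not appear.
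\end{rem}

For $r=p+1$ the Liouville property fails, and so does global existence.

\begin{theorem}\label{thB}
Let $N\ge5$, $p=\frac{N+2}{N-2}$ and $r=p+1$, so that $(p-1)/r=2/N$, and let \eqref{turing} hold. Suppose that $\partial\Om$ has negative mean curvature at some point $x_0$, with the convention that balls have positive mean curvature. Then there are $c_*,\ep>0$ with the following property. If $u_0\in C(\overline\Om)\cap H^1(\Om)$ is positive and
\[
\Big\|u_0-c_*\Big(\frac{\la}{\la^2+|x-x_0|^2}\Big)^{\frac{N-2}2}\Big\|_{H^1(\Om)}<\ep\quad\text{for some }\la\in(0,\ep),
\]
then $T<\infty$, $\sup_{t<T}\|u(t)\|_{H^1}<\infty$, and
\begin{equation}\label{II}
(T-t)^{\frac1{p-1}}\|u(t)\|_\infty\to\infty\quad\text{as }t\uparrow T.
\end{equation}
\end{theorem}

\begin{rem}
A spherical shell is an admissible domain. The theorem shows that the restriction $p<\frac{N+2}{N-2}$ in \cite[Theorem 3.3]{KS} is sharp for $N\ge5$. The solutions of \cite{DKZ} are of type I, in contrast with \eqref{II}. So is blow-up of positive solutions of the local energy-critical equation in $\R^N$ for $N\ge7$, see \cite{WW}.
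\end{rem}

\begin{rem}
In biological terms, the inhibitor regulates the strength of an activator spike, but on the threshold it cannot detect its width. A concave wall can then squeeze the spike to a point.
\end{rem}

\section{Proof of Theorem \ref{thG}}\label{s4}

Suppose $T<\infty$, and put $\theta=(p-1)/r\le2/N$.

Let first $r\le1$, and set $P=Ku^{p-1}$. By \eqref{zeta},
\[
\avint P^{1+1/\theta}\le\zeta^{-\gamma/\theta}\Big(\frac1r\zeta'+\zeta\Big).
\]
Since $\gamma>\theta$ and $\zeta\ge c$, we get $P\in L^{(N+2)/2}(\Om\times(0,T))$. For $q\ge2$ and $v=u^{q/2}$, the H\"older and Gagliardo-Nirenberg inequalities give
\[
\int_\Om Pv^2\le C\|P\|_{\frac{N+2}2}\|v\|_{H^1}^{\frac{2N}{N+2}}\|v\|_2^{\frac4{N+2}},
\quad\text{whence}\quad
\frac d{dt}\|v\|_2^2\le C\|P\|_{\frac{N+2}2}^{\frac{N+2}2}\|v\|_2^2 .
\]
Thus $Ku^p$ is bounded in every $L^q(\Om)$, $q<\infty$. Hence $u$ is bounded, a contradiction.

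Now let $r>1$ and $v=u^{r/2}$. As $\theta\le2/N$, we have $\int_\Om v^{2+2\theta}\le C\|v\|_{H^1}^2\|v\|_2^{2\theta}$. Then \eqref{zeta} gives $\zeta'\le-(c-C\zeta^{\theta-\gamma})\|v\|_{H^1}^2$. So $\zeta$ is bounded, and $K$ lies between two positive constants. Choose $(x_n,t_n)$ with
\[
\la_n^{-a}:=u(x_n,t_n)=\max_{\overline\Om\times[0,t_n]}u\to\infty .
\]
The functions $U_n=\la_n^au(x_n+\la_nx,t_n+\la_n^2t)$ subconverge to a solution $U\le1$ of \eqref{L} for $t\le0$, with $U(0,0)=1$. It is defined on $\R^N$, or on a half-space with the Neumann condition, in which case we reflect it evenly. Also $\int U_n^r\le C\la_n^{2/\theta-N}$. This is absurd if $\theta<2/N$, and it contradicts Theorem \ref{thL} if $\theta=2/N$. \qed

\section{Proof of Theorem \ref{thL}}\label{s5}

Suppose that the theorem fails. We show that a minimal counterexample is a single spike, produce a radial spike from it by moving planes, and then exclude the latter. Working with a minimal element is the strategy of Kenig and Merle \cite{KM}. The selection of times in Lemma \ref{conc} is a doubling argument as in \cite{PQS}. For moving planes applied to entire parabolic solutions see \cite{Po}; here the position and the scale of the spike are not known to be bounded.

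\subsection{A concentrated solution}

Let $M$ be the infimum of $\sup_t\|U(t)\|_r$ over all nonzero bounded solutions of \eqref{L} on $(-\infty,0]$. Normalise a minimising sequence by $U\le1$ and $U(0,0)\ge\frac12$. By Fatou's lemma a limit $U$ attains $M$. By Lemma \ref{eps}(i) we have $M>\ep_0$, so after a shift in time $\|U(0)\|_r>\ep_0$. Lemma \ref{eps}(ii) with $\eta=1$ then gives $\|U(t)\|_r>\ep_0$ for all $t\le0$.

\begin{lemma}\label{conc}
There are points $x(t)$ and a function $\omega$, with $\omega(R)\to0$ as $R\to\infty$, such that for all $t$ and $R\ge1$
\begin{equation}\label{C}
\ep_0\le\|U(t)\|_r\le M,\qquad\int_{|x-x(t)|>R\la(t)}U(x,t)^r\,dx\le\omega(R).
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\ep<\ep_0^r/4$. There is $L$ such that every solution $V\le2^a$ on $[-L,0]$ with $V(0,0)=1$ satisfies $\int_{B(0,L)}V^r\ge M^r-\ep$ at some time. Otherwise a limit as $L\to\infty$ would contradict the definition of $M$.

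Call $t$ {\it good} if $\la\ge\la(t)/2$ on $[t-L\la(t)^2,t]$. From a time which is not good we can step back within this interval and halve $\la$. Since $\inf\la>0$, every interval $[t-2L\la(t)^2,t]$ contains a good time.

Given $t_0\le0$, rescale so that $\la(t_0)=1$. Let $t_1$ be the last good time not after $t_0$, and $\la_1=\la(t_1)$. On $[t_1,t_0]$ we have $t-t_1\le2L\la(t)^2$, and hence $\la_1^2\le C_L\la(t)^2$ by \eqref{ode}. By the choice of $L$ there are $x_1$ and $t_2\in[t_1-L\la_1^2,t_1]$ with $\int_{|x-x_1|>L\la_1}U(t_2)^r\le\ep$. Altogether,
\[
\la_1\le C_L,\qquad t_0-t_2\le C_L,\qquad U^{p-1}\le\frac{C_L}{t-t_2}\quad\text{on }(t_2,t_0].
\]
Apply \eqref{en} with
\[
\eta=\min\Big\{1,\Big(\frac{|x-x_1|-L\la_1}{\Lambda(t-t_2)^{1/4}}-2rK_2C_L\Big)_+\Big\}.
\]
On $\{0<\eta<1\}$ we have $2\eta\eta_t+rK_2\eta^2U^{p-1}\le0$. By Lemma \ref{eps}(iii), as long as $\int\eta^2U^r\le\ep_0^r$,
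\[
\frac d{dt}\int\eta^2U^r\le CM^r\Lambda^{-2}(t-t_2)^{-1/2}.
\]
For large $\Lambda=\Lambda(\ep)$ it follows that $\int U(t_0)^r\le2\ep$ outside a ball whose radius depends only on $\ep$. Any two such balls intersect, since $\|U(t_0)\|_r>\ep_0$. Take for $x(t_0)$ the centre belonging to one fixed $\ep$.
\end{proof}

Fix $R_0$ with $\omega(R_0)<\ep_0^r/2$. For any solution $V$ satisfying \eqref{C}, the ball $B(x(t),R_0\la(t))$ carries more than half of $\int V(t)^r$. Define the {\it intrinsic time} $s$ by $ds=\la^{-2}dt$. If the intrinsic times of $t$ and $t'$ differ by at most $S$, then
\begin{equation}\label{slow}
C_S^{-1}\la(t)\le\la(t')\le C_S\la(t),\qquad|x(t')-x(t)|\le C_S\la(t).
\end{equation}
It suffices to check this when $\la(t)=1$ and $0\le t'-t\le c$. The lower bound is then \eqref{ode}. The other two follow from $V(t')\ge e^{(t'-t)\Delta}V(t)$, which gives $\int_{B(x(t),R_0+1)}V(t')\ge c$. In particular, the intrinsic past of $U$ is infinite.

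Call a solution $V$ on $(T_-,T_+)$ {\it complete} if it satisfies \eqref{C} and its intrinsic time ranges over $\R$. To {\it normalise} at $t_0$ is to translate and rescale so that $t_0=0$, $x(0)=0$ and $\la(0)=1$. Consider normalised solutions satisfying \eqref{C} whose intrinsic time intervals exhaust $\R$. By \eqref{C}, \eqref{slow} and gradient estimates, they subconverge to a complete solution, uniformly in $x$ and locally uniformly in $t$. As its $x(t)$ we take any limit point of $x_n(t)$.

A {\it family} is a nonempty set of complete solutions closed under translations, scaling and such limits. The limits of $U$ normalised at times $t_n\to-\infty$, with their translates and rescalings, form a family $\mathcal F_0$.

If $V$ is complete and $T_\pm$ is finite, then \eqref{slow} gives $\la\to0$ at $T_\pm$. Hence $V(t)\rightharpoonup0$ in $L^r$ there. At $T_+$ this contradicts $V(t)\ge e^{(t-t_0)\Delta}V(t_0)$. Therefore
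\begin{equation}\label{fut}
T_+=\infty,\qquad\int^\infty\frac{dt}\la=\int^\infty\la\,ds=\infty.
\end{equation}
Indeed, if $\int^\infty\la\,ds$ were finite, $\la$ would be bounded in the future by \eqref{slow}, and $T_+$ would be finite.

\subsection{Symmetry}

For an open half-space $\Sigma$, let $d$ be the signed distance to $\partial\Sigma$, positive in $\Sigma$.

\begin{lemma}\label{lin}
For $1<q<\infty$ there is $\ep_1(q)>0$ with the following property, in any dimension. Let $w_t-\Delta w\le Pw$ in $\Sigma\times(T_-,0]$ and $w=0$ on $\partial\Sigma$, with $w$ and $P$ bounded on compact time intervals. Suppose that $P\le\ep_1d^{-2}$ on $\{w>0\}$ and that $w_+(t)$ is bounded in $L^q(\Sigma)$. If $T_-$ is finite, suppose also that $w_+(t)\rightharpoonup0$ as $t\downarrow T_-$. Then $w\le0$.
\end{lemma}

\begin{proof}
Let $\mathcal S(\tau)$ be the Dirichlet semigroup of $\Delta+\ep_1d^{-2}$. By Hardy's inequality $\int f^2d^{-2}\le4\int|\nabla f|^2$, it contracts $L^j$ whenever $\ep_1\le(j-1)/j^2$. Choose $\ep_1$ so that this holds for $j$ near $2$ and near $q'$. The generator is self-adjoint in $L^2$ with trivial kernel. Hence for $0\le\varphi\in C_c^\infty(\Sigma)$ the curve $\mathcal S(\tau)\varphi$ is continuous and tends to $0$ as $\tau\to\infty$ in $L^2$, and by interpolation in $L^{q'}$. By comparison,
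\[
\int w_+(t)\varphi\le\int w_+(t')\,\mathcal S(t-t')\varphi\to0\quad\text{as }t'\downarrow T_- .\qedhere
\]
\end{proof}

\begin{lemma}\label{far}
For each $\ep>0$ there is $R_1$ with the following property. If $V$ is complete and $d(x(t))\le(R_0+1)\la(t)$ for all $t\le0$, then $V\le\ep d^{-a}$ in $\Sigma\setminus B(x(t),R_1\la(t))$ for $t\le0$.
\end{lemma}

\begin{proof}
There is a fixed $\theta\in(0,\frac12)$ such that $\|V(t)\|_{L^r(B(y,\theta d(y)))}\le\ep_0$ for all $y\in\Sigma$ and $t\le0$. Indeed, either this ball misses $B(x(t),R_0\la(t))$, or $d(y)\le C\la(t)$ and $V(t)\le Cd(y)^{-a}$.

Suppose $T_-$ is finite, and let $\tau=t-T_-\downarrow0$. Locally in $\Sigma$ we have $V(t)\to0$ in $L^r$ by \eqref{C}. Iterating Lemma \ref{eps}(ii) on nested balls gives $\int V^r=O(\tau^k)$ locally, for every $k$. Lemma \ref{eps}(i) gives $|\nabla V|=O(\tau^{-(a+1)/2})$ locally. Hence $V\to0$ locally uniformly, and $V$ extends by zero to a solution in $\Sigma\times(-\infty,0]$.

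In all cases Lemma \ref{eps}(i) now yields $V\le Cd^{-a}$, and so $|\nabla V|\le Cd^{-a-1}$. If $V(y,t)>\ep d(y)^{-a}$, then $\int_{B(y,d(y)/2)}V(t)^r\ge c_\ep$, so this ball meets $B(x(t),C_\ep\la(t))$. Thus $d(y)\le C_\ep\la(t)$ and $|y-x(t)|\le C_\ep\la(t)$.
\end{proof}

Fix $\ep_2\in(0,1)$ with $pK_2\ep_2^2\le\ep_1(r)$, and take $R_1\ge R_0+3$ from Lemma \ref{far} with $\ep=\ep_2^a$. Let $\sigma$ be the reflection in $\partial\Sigma$, and set
\[
w_\Sigma=V-V\circ\sigma,\qquad D_\Sigma(t)=B(x(t),R_1\la(t))\cap\{d>\ep_2\la(t)\}.
\]
If $w_\Sigma(t)\le0$ on $D_\Sigma(t)$, then $d(x(t))\le(R_0+1)\la(t)$. Otherwise $B(x(t),R_0\la(t))$ and its disjoint mirror image would each carry more than half of $\int V^r$. For complete $V$ we deduce:
\begin{equation}\label{mp}
w_\Sigma(t)\le0\text{ on }D_\Sigma(t)\text{ for all }t\le t_0\quad\Longrightarrow\quad w_\Sigma\le0\text{ in }\Sigma\text{ at all times}.
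\end{equation}
Indeed, for $t\le t_0$ we have $V^{p-1}\le\ep_2^2d^{-2}$ in $\Sigma\setminus D_\Sigma(t)$. The function $w_\Sigma$ solves a linear equation whose potential is at most $pK_2V^{p-1}$ where $w_\Sigma>0$. Apply Lemma \ref{lin} up to $t_0$, and the comparison principle afterwards.

\begin{lemma}\label{rad}
Every family contains a solution which is radial and nonincreasing about a fixed point.
\end{lemma}

\begin{proof}
Take $V$ in the family and a unit vector $e$. Call $\Sigma$ {\it calm} at time $t$ if $w_\Sigma(t)<0$ on $D_\Sigma(t)$. With $\Sigma_\ell=\{x\cdot e>\ell\}$, put
\[
h_e(t)=\sup\{\ell:\Sigma_\ell\text{ is not calm at time }t\}.
\]
Then $|h_e(t)-x(t)\cdot e|\le R_1\la(t)$. The two sides of a hyperplane cannot both be calm, since their sets $D$ would then contain a pair of mirror points. Hence $h_e+h_{-e}\ge0$. Replacing $e$ by $-e$ if necessary, we have $h_e\ge0$ at arbitrarily late times.

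By \eqref{fut}, the locally bounded function $g_n(t)=h_e(t)+\frac1n\int_0^t\la^{-1}$ is unbounded above. So there is $t_n\ge n$ with $g_n\le g_n(t_n)+\la(t_n)/n$ on $[0,t_n]$. Normalise at $t_n$ and pass to a limit $\hat V$, with $h_e(0)\to\ell_0$. For fixed $\ell>\ell_0$ and $t\le0$, the half-space $\Sigma_\ell$ is calm for the $n$-th solution when $n$ is large. By \eqref{mp}, $\hat V$ satisfies $w_{\Sigma_\ell}\le0$ for all $\ell\ge\ell_0$ and all times.

On the other hand, at time $0$ there are half-spaces $\Sigma_{\ell_n}$ which are not calm, with $\ell_n\to\ell_0$. So for $\hat V$ the function $w_{\Sigma_{\ell_0}}(0)$ vanishes at an interior point. By the strong maximum principle and uniqueness, $w_{\Sigma_{\ell_0}}\equiv0$.

Thus some member of the family is symmetric about a fixed hyperplane normal to $e$, and nonincreasing away from it. Such a hyperplane lies within $(R_0+1)\la(t)$ of $x(t)$, so these members again form a family. Repeat the argument along a dense sequence of directions and take a diagonal limit. All symmetry hyperplanes of the limit pass through the centre of the smallest ball containing its maximum points at time $0$. The lemma follows.
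\end{proof}

From now on {\it radial} means radial and nonincreasing about the origin, and $\rho=|x|$. A complete radial solution has $|x(t)|\le R_0\la(t)$. Monotonicity and \eqref{C} then give
\begin{equation}\label{pt}
V\le C\rho^{-a},\qquad V\le\ep\rho^{-a}\quad\text{for }\rho\ge C_\ep\la(t).
\end{equation}

\subsection{The case $r\le p$}

We first show that complete radial solutions spread:
\begin{equation}\label{spread}
\la(t_0)^2\ge c(t_0-t_1)\qquad\text{for }T_-<t_1<t_0 .
\end{equation}
Let $\ep>0$ be small. Since $\int_0^\infty(\rho^aV)^r\,d\rho/\rho\le CM^r$, there is $\rho_0$ with
\[
c_\ep\sqrt{t_0-t_1}\le\rho_0\le\sqrt{t_0-t_1},\qquad\rho_0^aV(\rho_0,t_0)\le\ep.
\]
Rescale so that $\rho_0=1$. Duhamel's formula gives $\int_{t_0-1}^{t_0-1/2}\int_{B(0,1)}V^p\le C\ep$. As $r\le p$, we have $\|V(t)\|_{L^r(B(0,1))}\le C\ep^{1/p}$ at some $t\in[t_0-1,t_0]$. But monotonicity and \eqref{C} give $\int_{B(0,1)}V(t)^r\ge c\min\{1,\la(t)^{-N}\}$. So for a fixed small $\ep$ the scale $\la(t)$ is so large that $\la(t_0)\ge1$ by \eqref{ode}. This proves \eqref{spread}.

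Now regard $\la$ as a function of $s$. Since $dt/ds=\la^2$, \eqref{spread} and \eqref{slow} provide $S$ such that
\[
f(s):=\la(s+S)/\la(s)\ge4
\]
for every complete radial solution and every $s$.

Consider $f$ for $U$. By Lemma \ref{rad} applied to $\mathcal F_0$, we have $f>2$ on arbitrarily long intervals arbitrarily far in the past. Since $\inf\la>0$, we also have $f\le2$ at arbitrarily early times. Hence there are $s_n\to-\infty$ with $f(s_n)=2$ and $f\ge2$ on $[s_n-n,s_n]$.

Normalising at $s_n$, we obtain a complete solution with $f(0)=2$ and $f\ge2$ on $(-\infty,0]$. Its scale decays exponentially as $s\to-\infty$, so by \eqref{slow} its centre converges to a point, which we take as the origin. If $0\notin\overline\Sigma$, then $D_\Sigma(t)$ is empty at all early times, and $w_\Sigma\le0$ by \eqref{mp}. The solution is therefore radial, and $f(0)\ge4$. This is a contradiction.

\subsection{The case $r>p+1$}

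Here $N\ge3$ and $p>\frac{N+2}{N-2}$. Take a complete radial solution. By \eqref{fut}, $\log\la(s)+s/n$ is unbounded above as $s\to\infty$. Normalise at $s_n\ge n$ where this function attains its maximum over $[0,s_n]$. In the limit we get a complete radial solution $V$ with
\[
\la(t)\le1\quad\text{for }t\le0 .
\]
Only $t\le0$ is considered below. If $T_-$ is finite, we extend $V$ and $\la$ by zero. By \eqref{pt}, $V$ remains a solution away from the origin.

\medskip\noindent{\it Step 1: $V$ is a convex function of $\rho^2$.}
View $\phi=-V_\rho/\rho$ as a radial function on $\R^{N+2}$. It solves $\phi_t=\Delta\phi+P\phi$, where $P=pKV^{p-1}$ is nonincreasing in $\rho$. Thus $\phi>0$ for $t>T_-$. Interior estimates give $\phi\le C\rho^{-a-2}$, and $\phi\to0$ for $\rho>0$ as $t$ tends to a finite $T_-$.

For $\ell>0$ let $w_\ell=\phi-\phi\circ\sigma$ on $\{x_1>\ell\}\subset\R^{N+2}$. Then $\partial_tw_\ell-\Delta w_\ell\le Pw_\ell$. Suppose $w_\ell$ is positive somewhere. By Lemma \ref{lin} with $q=N+2$, there is a point $(x,t)$ where $w_\ell>0$ and $P>\ep_1(x_1-\ell)^{-2}$. By \eqref{pt}, at this point
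\[
\ell<|x|\le C\la(t)\le C,\qquad x_1-\ell\ge c\la(t).
\]
So such $\ell$ have a finite supremum $\ell_*>0$, and $w_{\ell_*}\le0$. Let $\ell\to\ell_*$ through such values, and translate the corresponding times to $0$. In the limit we get a complete radial solution for which $w_{\ell_*}\le0$ for $t\le0$, with an interior zero at time $0$. By the strong maximum principle, its $\phi(\cdot,0)$ is symmetric about $x_1=\ell_*$, as well as about $x_1=0$. It is then periodic in $x_1$, which is impossible for a positive decaying function. Hence $w_\ell\le0$ for all $\ell>0$, and $\phi$ is nonincreasing in $\rho$.

\medskip\noindent{\it Step 2: decay on time average.}
Put $k=(N-1)(p-1)>1$ and $m_0=a+N/k$. Since $(N-2)(p-1)>4$, we have $m_0<N-2$. Fix $m\in(m_0,N-2)$ with $\alpha:=k(m-m_0)<1$. For $\Theta>0$ define
\[
[g]=\sup_I\Big(\frac1\Theta\int_I|g|^k\,dt\Big)^{1/k},\qquad
D=\sup_I\frac1\Theta\int_I\la^N\,dt\in(0,1],
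\]
where $I\subset(-\infty,0]$ runs over intervals of length $\Theta$. No constant below depends on $\Theta$.

Since $e^{(t-t')\Delta}V(t')\to0$ as $t'\downarrow T_-$, we have $V(t)=\int_0^\infty e^{\tau\Delta}(KV^p)(t-\tau)\,d\tau$. For $a<j<N-2$, \eqref{pt} gives
\[
KV^p\le\ep\rho^{-2}V+C_\ep\la^{j-a}\rho^{-j-2}.
\]
By Minkowski's inequality, $\overline V(\rho)=[V(\rho,\cdot)]$ satisfies
\[
\overline V\le(-\Delta)^{-1}\big(\ep\rho^{-2}\overline V+C_\ep[\la^{j-a}]\rho^{-j-2}\big).
\]
Recall that $(-\Delta)^{-1}\rho^{-i-2}=\rho^{-i}/(i(N-2-i))$ for $0<i<N-2$. Iterating from $\overline V\le C\rho^{-a}$, with $\ep$ small, we find $\overline V\le C_j[\la^{j-a}]\rho^{-j}$. Moreover $[\la^{j-a}]^k\le D$ for $j\ge m_0$.

Let $A(t)=\sup_\rho\rho^mV(\rho,t)$. By monotonicity, $A^k\le C\int_0^\infty(\rho^mV)^k\,d\rho/\rho$. Using $j=m_0$ for $\rho<1$ and some $j>m$ for $\rho>1$, we obtain the first of the bounds
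\begin{equation}\label{A}
[A]^k\le CD,\qquad A(t)\le C\sup_{t'\le t}\la(t')^{m-a}.
\end{equation}
The second follows from the same iteration with $j=m$ and $\sup_{t'\le t}$ in place of $[\,\cdot\,]$.

Given $\rho$, define $\rho'>\rho$ by $A(\rho')^{-m}=V(\rho)/2$. By Step 1, $\phi(\rho)\ge V(\rho)/(\rho')^2$. Since $m>a$, this yields
\begin{equation}\label{ratio}
V^p/\phi\le CA^{2/m}V^{p-1-2/m}\le CA^{p-1}\rho^{2-m(p-1)}.
\end{equation}

\medskip\noindent{\it Step 3: an identity without $K$.}
For $t>T_-$ let $W=V^{1-p}$ and $\beta=p/(p-1)$. Then
\[
W_t=\Delta W-\beta W_\rho^2/W-(p-1)K(t),
\]
so differentiation in $\rho$ removes $K$. Set
\[
z=W_\rho>0,\quad\kappa=\frac{\rho z_\rho}z-1,\quad y=\frac{\rho z}W,\quad\mu=\rho^{2N-1}z^{1-N},\quad B=\frac{2\beta}{N+2}.
\]
Direct computation gives
\begin{gather*}
\rho^2z_t/z=\rho\kappa_\rho+\kappa(\kappa+N)-2\beta(\kappa+1)y+\beta y^2,\\
\rho\mu_\rho=\big(N-(N-1)\kappa\big)\mu,\qquad\rho y_\rho=y(2+\kappa-y).
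\end{gather*}
Combining these three formulas, we obtain
\begin{equation}\label{id}
\frac{(\rho\mu)_t}{N-1}+\big(\mu(\kappa-By)\big)_\rho=-\frac{N\mu}\rho\Big((\kappa-By)^2+B\big(\tfrac12-B\big)y^2\Big).
\end{equation}
Note that $B<\frac12$ precisely when $p>\frac{N+2}{N-2}$.

For $R\ge1$ let $\chi$ be a cut-off equal to $1$ on $[0,R]$ and to $0$ beyond $2R$, with $|\rho\chi'|\le C$. Put $E(t)=\int_0^\infty\rho\mu\chi^2\,d\rho$. Since $\mu=O(\rho^N)$ at the origin, \eqref{id} and Young's inequality give
\[
E'\le C\int_R^{2R}\mu\,\frac{d\rho}\rho-c\int_0^R\mu y^2\,\frac{d\rho}\rho .
\]
By \eqref{ratio}, $\mu=C\rho^N(V^p/\phi)^{N-1}\le CA^k\rho^{-\alpha}$. For $\rho\le c\la$ the gradient estimate gives $W\le C\la^2$ and $y\le C$. As $\mu y^2=\rho^{3N-2}W^{1-N}y^{3-N}$ and $N\ge3$, the last integral above is at least $c\la^N$. Therefore
\[
0\le E\le CR^2A^k,\qquad E'\le CR^{-\alpha}A^k-c\la^N .
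\]
By \eqref{A}, $E$ extends continuously by zero across a finite $T_-$.

Given $I=[t_0-\Theta,t_0]$, choose $t_1\in[t_0-2\Theta,t_0-\Theta]$ with $A(t_1)^k\le CD$. Integrate from $t_1$ to $t_0$ and take the supremum over $I$. This gives
\[
cD\le CD\big(R^2/\Theta+R^{-\alpha}\big).
\]
Taking $R$ large, and then $\Theta$ large, we reach a contradiction. Theorem \ref{thL} is proved. \qed

\section{Proof of Theorem \ref{thB}}\label{s6}

Here $a=\frac{N-2}2$ and $r=\frac{2N}{N-2}$. We trap the solution in a region where the energy is bounded below and its gradient is bounded away from zero. The solution can stay there only for a finite time. The rate \eqref{II} is proved in section \ref{s7}.

Let $b(u)=\int_\Om u^r$, and let $G$ satisfy $G'(b)=\frac1r(b/|\Om|)^{-\gamma}$. As observed in \cite{KS}, problem \eqref{P} is a gradient flow:
\[
J(u)=\tfrac12\|u\|_{H^1}^2-G(b(u)),\qquad\frac d{dt}J(u)=-\|u_t\|_2^2 .
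\]
Let $S$ be the best constant in $S\|g\|_r^2\le\|\nabla g\|_2^2$ on $\R^N_+$, with no boundary condition. Write
\[
J=j(b)+\tfrac12Q,\qquad j(b)=\tfrac S2b^{2/r}-G(b),\qquad Q(u)=\|u\|_{H^1}^2-S\|u\|_r^2 .
\]
We have $rj'(b)=Sb^{-2/N}-|\Om|^\gamma b^{-\gamma}$. By the Turing condition $\gamma>2/N$, the function $j$ decreases up to a point $b_*>0$ and increases afterwards. Define $c_*$ by
\[
\Phi(y)=c_*(1+|y|^2)^{-a},\qquad\int_{\R^N_+}\Phi^r=b_*,
\]
and put $\Phi_{\la,\xi}=\la^{-a}\Phi((\cdot-\xi)/\la)$.

Call a sequence $0\le u_n\in H^1(\Om)$ {\it bubbling} if $b(u_n)\to b_*$, $\|u_n\|_2\to0$ and $\limsup Q(u_n)\le0$. We use the following standard consequence of concentration-compactness, see \cite{L,APY}: for such a sequence there are $\la_n\to0$ and $\xi_n\in\partial\Om$ with $\|u_n-\Phi_{\la_n,\xi_n}\|_{H^1(\Om)}\to0$.

With $\bar x(u)=b(u)^{-1}\int_\Om xu^r$, set
\[
\mathcal N_\delta=\{0\le u\in H^1(\Om):\ |b(u)-b_*|,\ \|u\|_2,\ Q(u),\ |\bar x(u)-x_0|\le\delta\}.
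\]
For small $\delta$ and $u\in\mathcal N_\delta$, the distance $\|u-\Phi_{\la,\xi}\|_{H^1}$ attains its minimum over $(0,1]\times\partial\Om$. Fix a minimiser $(\la(u),\xi(u))$. Every sequence $u_n\in\mathcal N_{1/n}$ is bubbling with $\xi(u_n)\to x_0$. It suffices to prove the next three lemmas along such sequences, and we drop the index $n$.

Choose coordinates with $\xi=0$ in which, locally, $\Om=\{x_N>\psi(x')\}$ and $\nabla\psi(0)=0$. The chart $y=(x',x_N-\psi(x'))$ preserves volume, and $|\nabla_xu|^2=\mathsf A\nabla_yu\cdot\nabla_yu$ with
\[
\mathsf A(y)=I+\mathsf A_1(y)+O(|y|^2),\qquad\mathsf A_1(y)\eta\cdot\eta=-2\eta_N\,D^2\psi(0)y'\cdot\eta' .
\]
As in the classical expansion \cite{AM}, the radial symmetry of $\Phi$ gives
\[
\Gamma(\xi):=\int_{\R^N_+}\mathsf A_1\nabla\Phi\cdot\nabla\Phi=-c\,\Delta\psi(0).
\]
So $\Gamma$ is a negative multiple of the mean curvature, and $\Gamma(x_0)>0$.

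Take smooth functions with $\chi^2+\hat\chi^2=1$, where $0\le\chi\le1$ is supported in $\{|y|<\rho_0\}$ and equals $1$ on $\{|y|<\rho_0/2\}$. Here $\rho_0$ is small and fixed. In the chart, put $\tilde u(y)=\la^a(\chi u)(\la y)$. Then $\tilde u\to\Phi$ in $\dot H^1(\R^N_+)$.

\begin{lemma}\label{low}
For small $\delta$ we have $Q(u)\ge-C\|u\|_2^2$ on $\mathcal N_\delta$.
\end{lemma}

\begin{proof}
We have
\begin{gather*}
\|u\|_{H^1}^2\ge\|\nabla(\chi u)\|_2^2+\|\hat\chi u\|_{H^1}^2-C\|u\|_2^2,\\
\|u\|_r^2\le\|\chi u\|_r^2+C\int_\Om u^{r-2}(\hat\chi u)^2\le\|\chi u\|_r^2+o(1)\|\hat\chi u\|_{H^1}^2 .
\end{gather*}
So it suffices to show that $\|\nabla(\chi u)\|_2^2\ge S\|\chi u\|_r^2$.

The Bianchi-Egnell inequality \cite{BE} bounds the Sobolev deficit on $\R^N$ from below by a constant times the squared $\dot H^1$ distance to the extremals. Apply it to the even extension of $\tilde u$. We get $\tilde u=\tilde\Phi+v$, where $\tilde\Phi$ is an extremal whose parameters tend to those of $\Phi$, $\|\nabla v\|_2\to0$, and
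\[
\|\nabla\tilde u\|_2^2-S\|\tilde u\|_r^2\ge c\|\nabla v\|_2^2 .
\]
On $\{|y|<\rho_0/\la\}$ we have $|\mathsf A(\la y)-I|\le C\la|y|\le C\rho_0$. Also $|y|\nabla\tilde\Phi$ is bounded in $L^2$, because $N\ge5$. Hence
\[
\int(\mathsf A(\la y)-I)\nabla\tilde u\cdot\nabla\tilde u\ge\la(\Gamma(x_0)+o(1))-C\la\|\nabla v\|_2-C\rho_0\|\nabla v\|_2^2 .
\]
For small $\rho_0$, adding the last two inequalities proves the claim.
\end{proof}

\begin{lemma}\label{grad}
For small $\delta$, every $u\in\mathcal N_\delta\cap C^2(\overline\Om)$ with $\partial_\nu u=0$ satisfies $\|f\|_2\ge\delta$, where $f=\Delta u-u+Ku^p$ and $K=(b(u)/|\Om|)^{-\gamma}$.
\end{lemma}

\begin{proof}
Suppose $\|f\|_2\to0$ along a sequence. Let $\rho=|x-\xi|$. The Hardy constant on $\R^N_+$ is $(N-2)^2/4>2$, so localisation gives
\begin{equation}\label{hardy}
2\|g/\rho\|_2^2\le\|\nabla g\|_2^2+C\|g\|_2^2\qquad\text{for }g\in H^1(\Om).
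\end{equation}
For large fixed $R$ let $h=\min\{(\rho/\la-R)_+,1/\rho\}$ and $g=hu$. Testing with $h^2u$ gives
\[
\|g\|_{H^1}^2=\int_\Om|\nabla h|^2u^2+K\int_\Om u^{p-1}g^2-\int_\Om fhg .
\]
Since $|\nabla h|\le(h+R)/\rho$, and $h=0$ for $\rho\le R\la$, the first term is at most $\frac32\|g/\rho\|_2^2+CR^{4-N}+o(1)$. The second is at most $C\|u\|^{p-1}_{L^r(\rho>R\la)}\|g\|_{H^1}^2$, with a small coefficient. The third is at most $\|f\|_2\|g/\rho\|_2$. Finally, $\|g\|_2^2\le\ep^2\|g/\rho\|_2^2+\ep^{-2}\|u\|_2^2$ for every $\ep>0$. With \eqref{hardy} we conclude that
\[
\int_\Om h^2\big(|\nabla u|^2+u^2/\rho^2\big)\le CR^{4-N}+o(1).
\]
As $h\ge c\rho/\la$ for $2R\la\le\rho\le3\sqrt\la$, it follows that for every large $R$
\begin{equation}\label{neck}
\int_{3R<|y|<2\la^{-1/2}}\big(|y|^2|\nabla\tilde u|^2+\tilde u^2\big)\le CR^{4-N}+o(1).
\end{equation}

For $|y|<2\la^{-1/2}$ we have
\[
-\operatorname{div}(\mathsf A(\la y)\nabla\tilde u)=K\tilde u^p-\la^2\tilde u-\tilde f,\qquad\|\tilde f\|_2\le\la\|f\|_2=o(\la),
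\]
with the conormal condition on $\{y_N=0\}$. Multiply by the Pohozaev multiplier $\eta\,(y\cdot\nabla\tilde u+a\tilde u)$, where $\eta$ is a standard cut-off between the radii $\la^{-1/2}$ and $2\la^{-1/2}$. No boundary terms arise.

By \eqref{neck} the multiplier is bounded in $L^2$, so $\la^2\tilde u+\tilde f$ contributes $o(\la)$. The terms containing $\nabla\eta$ are bounded by the integral of $C(|\nabla\tilde u|^2+\tilde u^2/|y|^2+\tilde u^r)$ over the half-annulus between these radii. By \eqref{neck} and Sobolev's inequality they too are $o(\la)$. Since $p$ is critical, what remains is
\[
\int\eta\,\big(y\cdot\nabla_y[\mathsf A(\la y)]\big)\nabla\tilde u\cdot\nabla\tilde u=o(\la).
\]
By \eqref{neck} and $\tilde u\to\Phi$, the left-hand side equals $\la(\Gamma(x_0)+o(1))$. This is a contradiction.
\end{proof}

\begin{lemma}\label{move}
Let $\theta=\frac12b_*^{1/r}$, let $\delta$ be small, and let $u,u'\in\mathcal N_\delta$ have parameters $(\la,\xi)$ and $(\la',\xi')$. Then $\la\le C\|u\|_2$. If $\|u-u'\|_r\le\theta$, then $\la'\ge c\la$ and $|\xi-\xi'|\le C\la$. If $\|u-u'\|_r=\theta$, then also $\la\le C\|u-u'\|_2$.
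\end{lemma}

\begin{proof}
If $\la/\la'+\la'/\la+|\xi-\xi'|/\la\to\infty$ along a sequence, then $\|u-u'\|_r^r\to2b_*>\theta^r$. This gives the second assertion. Rescaling about $\xi$ by $\la$ preserves $L^r$ norms and divides $L^2$ norms by $\la$. The rescaled $u$ subconverges in $L^r$ to a nonzero function, and so does the rescaled $u-u'$ if $\|u-u'\|_r=\theta$. Fatou's lemma gives the other two assertions.
\end{proof}

\begin{proof}[Proof of finite-time blow-up]
Fix a small $\delta$. Consider any sequence of data as in Theorem \ref{thB} with $\ep\to0$. It is bubbling, $\xi(u_0)\to x_0$, and $J(u_0)\to j(b_*)$. For each solution let $t_*<T$ be any time such that $u(t)\in\mathcal N_\delta$ on $[0,t_*]$. Put $\ell(t)=\int_0^t\|u_t\|_2$. By Lemmas \ref{low} and \ref{grad}, uniformly for $t\le t_*$,
\[
\delta^2t\le\delta\ell(t)\le J(u_0)-J(u(t))\le o(1)+C\|u(t)\|_2^2\le o(1)+C\ell(t)^2 .
\]
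As $\ell$ is continuous and $\ell(0)=0$, this forces $\ell(t_*)\to0$. Hence $t_*\to0$ and $\sup_{[0,t_*]}\|u\|_2\to0$. At time $t_*$ we have $j(b)+\frac12Q\le j(b_*)+o(1)$ and $Q\ge-o(1)$. So $b\to b_*$ and $Q\to0$.

Divide $[0,t_*]$ at the successive times at which $u$ has moved by exactly $\theta$ in $L^r$. Summing Lemma \ref{move} over the pieces gives
\[
|\xi(u(t_*))-\xi(u_0)|\le C\ell(t_*)+C\sup_{[0,t_*]}\|u\|_2\to0 .
\]
Since $u(t_*)$ is a bubbling sequence, $\bar x(u(t_*))\to x_0$.

Far enough along the sequence, all inequalities defining $\mathcal N_\delta$ are thus strict at $t_*$, so $t_*$ cannot be an exit time. Hence the solution stays in $\mathcal N_\delta$ on $[0,T)$ and is bounded in $H^1$. Since $t_*<T$ is now arbitrary and $t_*\to0$, we get $T\to0$. In particular $T<\infty$ for small $\ep$.
\end{proof}

\section{Blow-up rate}\label{s7}

It remains to prove \eqref{II}. Fix bounds $K_1,K_2$ for $K$ valid when $|b-b_*|\le b_*/2$. We may assume that $\delta$ was chosen so small that $\|u-\Phi_{\la(u),\xi(u)}\|_r\le\ep_0/2$ on $\mathcal N_\delta$.

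For each $t<T$ there is $t'\in(t,T)$ with $\|u(t')-u(t)\|_r=\theta$. Otherwise, by Lemma \ref{move}, on $[t,T)$ the solution would be the sum of a uniformly bounded function and a function of $L^r$ norm at most $\ep_0/2$. The rescaling of section \ref{s4} would then give a nonzero solution of \eqref{L} on $(-\infty,0]$ with $L^r$ norm at most $\ep_0$, contradicting Lemma \ref{eps}(i).

Lemma \ref{move} and $u_t\in L^2(\Om\times(0,T))$ now yield
\[
\la(u(t))\le C\int_t^T\|u_t\|_2=o\big(\sqrt{T-t}\big).
\]
For small $\delta$ we have $\|u\|_\infty\ge c\la(u)^{-a}$ on $\mathcal N_\delta$, and \eqref{II} follows. \qed

\section{Conclusions}\label{s8}

Under the Turing condition, $(p-1)/r>2/N$ is the exact criterion for diffusion-driven blow-up in \eqref{P} when $N\le2$, $r\le p$ or $r>p+1$. It is not the exact criterion in general. At the Sobolev exponent, for $N\ge5$, negative mean curvature produces stable type II blow-up on the threshold itself.

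We have not decided the following cases, all with $N\ge3$ and $(p-1)/r=2/N$: the interval $\frac N{N-2}<p<\frac{N+2}{N-2}$, and the exponent $p=\frac{N+2}{N-2}$ when $N\in\{3,4\}$ or $\Om$ is mean-convex.

\end{document}
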